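\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\conat}{\mathbb{N}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\can}{\mathbf{C}}
\newcommand{\ret}[1]{\ulcorner #1\urcorner}
\newcommand{\step}{{\triangleright}}
\newcommand{\cv}{\downarrow}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\UC}{\mathsf{UC}}

\begin{document}

\title{Fixed Points of Arbitrary Operators via Coinductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

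\begin{abstract}
Capretta's coinductive type $B^\nu$ of partial elements supports least fixed points of finitary operators on $A\to B^\nu$.
We give a construction of fixed points that contains this case, at all types, and also applies to operators that are not monotone and do not respect weak bisimilarity.
On first-order data it is a single term $\Z$ that needs neither a code nor a modulus of continuity for the operator.
It yields a fixed point of every sequentially continuous operator, the least one if the operator is extensional, and it computes correctly on every closed operator.
We then determine, for all simple types $A$ and $B$, the exact strength of the statement that \emph{every} operator has a fixed point.
According to the types, it is equivalent to continuity on the conatural numbers, equivalent to the uniform continuity principle, or false.
Finally, we show that type theory cannot derive the existence of a fixed point from monotonicity alone.
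\end{abstract}

\maketitle

\section{Introduction}

The functions of type theory are total, so a program that may loop has to be represented by a description of its behavior.
Capretta \cite{capretta} uses the coinductive type $B^\nu$, now known as the delay monad.
An element either returns a value, $\ret b$, or takes a step and continues, $\step x$.
Two elements are weakly bisimilar, $x\approx y$, if they return the same values.
A recursive definition is an \emph{operator}
$$F\colon (A\to B^\nu)\to(A\to B^\nu),$$
and a \emph{fixed point} is a function $f$ with $F\,f\approx f$.
The main theorem of \cite[Section 6]{capretta} concerns \emph{finitary} operators, those for which each result of $F\,f$ is forced by finitely many results of $f$.
Such an operator has a least fixed point $\Y(F)$, found by a parallel search through the iterates $F^n\bot$.

This hypothesis has been relaxed or replaced in several ways.
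Benton, Kennedy, and Varming \cite{bkv} treat monotone $\omega$-continuous operators.
Altenkirch, Danielsson, and Kraus \cite{adk} use the same condition for their quotient inductive-inductive partiality monad.
Guarded type theories enforce a causality condition through the types (see \cite{mz}).
McBride \cite{mcbride} replaces the operator by a tree of recursive calls.
In each case, we must know something about the way the operator uses its argument.

Yet the delay monad can express programs that race two calls against each other, or abandon a call after a timeout.
Such programs need not be monotone, nor even respect $\approx$.
For a small example, take $A=\one$, $B=\nat$, and
\begin{equation}\label{eq:timeout}
F\,x=\begin{cases}\ret 1&\text{if $x$ converges in fewer than ten steps,}\\ \ret 0&\text{otherwise.}\end{cases}
\end{equation}
Here $\Y(F)$ returns $0$ after two steps, so $F\,\Y(F)$ returns $1$ and the fixed point equation fails.
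There is nevertheless a fixed point that returns $0$, namely $\step^{10}\ret0$.

Recursion theory does have a theorem for operators of this kind, Kleene's second recursion theorem \cite{rogers}.
Kreitz and Weihrauch \cite{kw} gave a topological version, and Hoyrup \cite{hoyrup} studied the represented spaces in which its conclusion holds.
Bauer \cite{bauer17} proved a synthetic version from an enumerability axiom.
These recursion theorems work with a \emph{code} of the operator.
Inside type theory an operator comes with no code: all we can do is apply it.
We cannot even postulate that all operators on $\nat\to\nat^\nu$ come with a modulus of continuity, since this is contradictory by a theorem of Escard\'o and Xu \cite{ex}.

We show that application is enough.
The idea is to build the fixed point in stages.
At each stage we have a function $f$ whose results are exactly the results that $F\,f$ gives within a certain bound.
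We would like to raise the bound and copy the new results of $F\,f$ into $f$.
Doing so may change $F\,f$, so we first apply $F$ to the enlarged function and compare.
If something has changed within the new bound, we wait for one step and try again, with the new results delayed further.
An operator that always noticed the change, however late it came, would solve the halting problem.
Waiting in order to preserve a computation is familiar from priority arguments; here it takes the place of self-application.

The construction yields a term $\Z$ that can be applied to any operator on $\nat\to\nat^\nu$.
It is then natural to ask for a theorem with no hypothesis on the operator at all:
$$\FP(A,B)\colon\qquad\text{every operator on $A\to B^\nu$ has a fixed point.}$$
Excluded middle refutes this for inhabited $A$ and $B$, so it is not provable outright.
We find its exact strength for all simple types.
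For instance, $\FP(\nat,\nat)$ is equivalent to a weak continuity principle, $\FP(\two^\nat,\nat)$ is equivalent to Brouwer's uniform continuity principle, and $\FP(\nat^\nat,\nat)$ is false.

Section \ref{sec:tt} fixes the type theory and the notation.
Section \ref{sec:fix} constructs fixed points at arbitrary types and recovers the finitary and $\omega$-continuous cases.
Section \ref{sec:all} obtains the combinator for all operators.
Section \ref{sec:higher} classifies the simple types.
Section \ref{sec:mono} examines the other natural way of weakening finitarity, which is to keep only monotonicity.
The main results are Theorems \ref{thm:fix} and \ref{thm:least}, their consequences Theorems \ref{thm:Z} and \ref{thm:sc}, and Theorem \ref{thm:tri}.
The proofs have not been checked in a proof assistant.

\section{Type theory and partial elements}\label{sec:tt}

We work in Martin-L\"of type theory with inductive and coinductive types.
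As in \cite{capretta}, propositions are types: existence is expressed by $\Sigma$, and $P$ is \emph{decidable} if $P+\neg P$.
As in \cite{adk}, we assume that pointwise equal functions are equal and that strongly bisimilar elements are equal.
Any other axiom is mentioned where it is used.

The type $B^\nu$ is coinductively generated by $\ret{b}$, for $b\colon B$, and $\step x$, for $x\colon B^\nu$.
We write $\bot$ both for the element $\step\step\step\cdots$ and for the constant function with that value.
An element that does not converge is equal to $\bot$.
To define an element by corecursion, it suffices to say for every $n$ whether to return at step $n$, and with which value; the first such instruction is obeyed.
The type of \emph{conatural numbers} is $\conat=\one^\nu$, with elements $\underline n=\step^n\ret\ast$ and $\infty=\bot$.

\begin{defi}
For $x,y\colon B^\nu$ we define
$$
\begin{array}{lcl}
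x\cv_n b&\Longleftrightarrow& x=\step^n\ret b,\\
x\cv_{<n} b&\Longleftrightarrow& \exists i<n.\ x\cv_i b,\\
x\cv b&\Longleftrightarrow& \exists i.\ x\cv_i b,\\
x\sqsubseteq y&\Longleftrightarrow& \forall b.\ (x\cv b\to y\cv b),\\
x\approx y&\Longleftrightarrow& x\sqsubseteq y\land y\sqsubseteq x,\\
x=_n y&\Longleftrightarrow& \forall i<n.\ \forall b.\ (x\cv_i b\leftrightarrow y\cv_i b).
\end{array}
$$
The last three relations are extended pointwise to functions $A\to B^\nu$.
The \emph{graph} $\gr(f)$ of a function is the relation $f\,a\cv b$.
A sequence $(g_n)$ \emph{tends to} $f$ if $g_n=_n f$ for all $n$.
\end{defi}

The relations $\sqsubseteq$ and $\approx$ are equivalent to the coinductive ones of \cite{capretta}, as shown in Section 6 of that paper.
We use set notation for relations, with equality meaning logical equivalence.
It is decidable whether $x$ converges in fewer than $n$ steps.
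The \emph{truncation} $f|_n$ maps $a$ to $f\,a$ if this converges in fewer than $n$ steps, and to $\bot$ otherwise.
If a sequence tends to $f$, so does each of its tails.
We identify $\one\to B^\nu$ with $B^\nu$.

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item If $f_{n+1}=_n f_n$ for all $n$, then $(f_n)$ tends to a function $\lim_n f_n$.
\item If $(g_n)$ tends to $f$, there is $\hat g\colon\conat\to(A\to B^\nu)$ with $\hat g\,\underline n=g_n$ and $\hat g\,\infty=f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On input $a$, return $b$ at step $i$ if $f_{i+1}\,a\cv_i b$.
For $i<n$ we have $f_n=_{i+1}f_{i+1}$, so the first $n$ instructions reproduce the behavior of $f_n\,a$.

(2) Given $u$, put $h_i=g_n$ if $u=\underline n$ with $n<i$, and $h_i=f$ if there is no such $n$.
Then $h_{i+1}=h_i$ unless $u=\underline i$, in which case $h_{i+1}=g_i=_i f=h_i$.
Put $\hat g\,u=\lim_i h_i$.
For $u=\underline n$ the sequence is eventually $g_n$, and for $u=\infty$ it is constantly $f$.
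Functions related by every $=_i$ are equal, which gives the two equations.
\end{proof}

An operator is \emph{monotone} if it preserves $\sqsubseteq$, and \emph{extensional} if it preserves $\approx$.
A \emph{prefixed point} is a function $f$ with $F\,f\sqsubseteq f$.
The operator is \emph{finitary} if, whenever $F\,f\,a\cv b$, there is a finite list of pairs in $\gr(f)$ such that $F\,g\,a\cv b$ for every $g$ whose graph contains them.
It is \emph{$\omega$-continuous} if it is monotone and, for every increasing sequence $(f_n)$,
$$\textstyle \gr(f)=\bigcup_n\gr(f_n)\quad\text{implies}\quad\gr(F\,f)=\bigcup_n\gr(F\,f_n).$$
Finitary operators are clearly $\omega$-continuous.

\section{Fixed points without monotonicity}\label{sec:fix}

In this section $A$ and $B$ are arbitrary types and $F$ is an operator on $A\to B^\nu$.
We fix a function $r\colon A\to\nat$, called the \emph{rank}.
It sets the order in which inputs are considered, and it may be constant.

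\begin{defi}
We write $f\equiv_k g$ if $f\,a=_k g\,a$ for all $a$ with $r\,a<k$, and we put
$$[f]_k=\{(a,b)\mid r\,a<k\ \land\ f\,a\cv_{<k}b\}.$$
The operator $F$ is \emph{sequentially continuous} if, whenever $(g_n)$ tends to $f$, for every $k$ there is an $n$ such that $F\,g_n\equiv_k F\,f$.
\end{defi}

The $\equiv_k$ are equivalence relations that get finer as $k$ grows.
The relations $[f]_k$ increase with $k$ and their union is $\gr(f)$.
If $f\equiv_k g$, then $[f]_k=[g]_k$.
Our construction needs a way to confirm that $F\,f\equiv_k F\,g$.

\begin{defi}
A \emph{test} for $F$ is a sequence of decidable binary relations $T_k$ on $A\to B^\nu$ such that:
\begin{itemize}
\item[(T1)] if $T_k(f,g)$ and $f=_k g$, then $F\,f\equiv_k F\,g$;
\item[(T2)] if $(g_n)$ tends to $f$, then for every $k$ there is an $n$ with $T_k(f,g_n)$.
\end{itemize}
\end{defi}

In the next section we will see that on first-order data the operator provides its own test.
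First we check that the operators of \cite{capretta,bkv} are covered at all types.
We may change the number of steps an operator takes, since this affects neither its fixed points nor its prefixed points.

\begin{lem}\label{lem:finitary}
If $F$ is $\omega$-continuous, in particular if it is finitary, there is an operator $F^\circ$ that has a test and satisfies $F^\circ f\approx F\,f$ for all $f$.
\end{lem}
\begin{proof}
Let $F^\circ f\,a$ return $b$ at step $n$ if $F\,(f|_m)\,a\cv_{<n}b$ for some $m\le n$, taking the least $m$ for which there is such a $b$.
The truncations of $f$ increase and the union of their graphs is $\gr(f)$, so $F^\circ f\approx F\,f$.
If $f=_k g$, then $f|_m=g|_m$ for $m\le k$, and hence $F^\circ f=_k F^\circ g$.
The relations that are always true therefore form a test for $F^\circ$.
\end{proof}

\begin{lem}\label{lem:test}
An operator with a test is sequentially continuous.
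A sequentially continuous extensional operator is monotone.
\end{lem}
\begin{proof}
For the first claim, apply (T2) to the tail $(g_{k+n})_n$ and then use (T1).

For the second, suppose $f\sqsubseteq g$ and $F\,f\,a\cv_t b$.
Let $h_n\,c$ be $f\,c$ if this converges in fewer than $n$ steps, and $\step^n(g\,c)$ otherwise.
Then $(h_n)$ tends to $f$, and $h_n\approx g$ for every $n$.
Sequential continuity, with $k>\max(r\,a,t)$, gives an $n$ such that $F\,h_n\,a\cv b$.
By extensionality, $F\,g\,a\cv b$.
\end{proof}

We now define the fixed point.
The definition makes sense for any sequence $T$ of decidable relations, whether or not it is a test.

\begin{defi}\label{def:Z}
The \emph{extension} of $f$ with bound $k$ at time $n$ is
$$
\ext(f,k,n)\,a=
\begin{cases}
f\,a&\text{if $f\,a$ converges in fewer than $n$ steps,}\\
\step^n\ret b&\text{if it does not, and $(a,b)\in[F\,f]_k$,}\\
\bot&\text{otherwise.}
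\end{cases}
$$
Starting from $\langle f_0,k_0\rangle=\langle\bot,0\rangle$, define by recursion
$$
g_n=\ext(f_n,k_n+1,n+1),\qquad
\langle f_{n+1},k_{n+1}\rangle=
\begin{cases}
\langle g_n,k_n+1\rangle&\text{if }T_{k_n+1}(f_n,g_n),\\
\langle f_n,k_n\rangle&\text{otherwise.}
\end{cases}
$$
In the first case we say that stage $n$ \emph{succeeds}.
Since $\ext(f,k,n)=_n f$, we always have $f_{n+1}=_{n+1}f_n$, and we can put
$$\textstyle\Z_T(F)=\lim_n f_n.$$
\end{defi}

By induction, $k_n\le n$, and $f_n\,a$ converges in at most $n$ steps if it converges at all.
Moreover $\Z_T(F)=_{n+1}f_{n+1}=_{n+1}f_n$.
It follows that
\begin{equation}\label{eq:union}
\textstyle\gr(\Z_T(F))=\bigcup_n\gr(f_n).
\end{equation}

The first lemma about the stages says that no result, once copied, loses its justification.

\begin{lem}\label{lem:inv}
If $T$ satisfies \textup{(T1)}, then for every $n$:
\begin{enumerate}
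\item $F\,f_m\equiv_{k_n}F\,f_n$ for all $m\ge n$;
\item $\gr(f_n)=[F\,f_n]_{k_n}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $g_n=_{n+1}f_n$ and $k_n+1\le n+1$.
So, if stage $n$ succeeds, (T1) gives
\begin{equation}\label{eq:success}
F\,f_{n+1}\equiv_{k_n+1}F\,f_n.
\end{equation}
The other stages change nothing, and the $k_n$ do not decrease.
This proves (1).

We prove (2) by induction.
For $n=0$ both sides are empty.
Suppose that (2) holds for $n$ and that stage $n$ succeeds.
Then $\gr(f_n)\subseteq[F\,f_n]_{k_n+1}$, and the latter relation is single-valued.
The function $g_n$ keeps the results of $f_n$ and adds the pairs of $[F\,f_n]_{k_n+1}$ at the remaining inputs.
Hence $\gr(f_{n+1})=[F\,f_n]_{k_n+1}$, which is $[F\,f_{n+1}]_{k_{n+1}}$ by \eqref{eq:success}.
\end{proof}

The second says that the construction never waits forever.

\begin{lem}\label{lem:progress}
If $T$ satisfies \textup{(T2)}, then for every $k$ there is an $n$ with $k_n\ge k$.
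\end{lem}
\begin{proof}
It suffices to find, for every $n$, a successful stage $m\ge n$.
The sequence
$$h_j=\ext(f_n,k_n+1,n+j+1)$$
tends to $f_n$, so there is a $j$ with $T_{k_n+1}(f_n,h_j)$.
Check whether one of the stages $n,\dots,n+j-1$ succeeds.
If none does, then $f_{n+j}=f_n$, $k_{n+j}=k_n$, and $g_{n+j}=h_j$, so stage $n+j$ succeeds.
\end{proof}

\begin{thm}\label{thm:fix}
If $T$ is a test for $F$, then $F\,\Z_T(F)\approx\Z_T(F)$.
\end{thm}
\begin{proof}
Write $z=\Z_T(F)$ and fix $n$.
The sequence $(f_{n+j})_j$ tends to $z$.
By Lemma \ref{lem:test}, there is an $m\ge n$ with $F\,f_m\equiv_{k_n}F\,z$.
Lemma \ref{lem:inv} then gives
$$\gr(f_n)=[F\,f_n]_{k_n}=[F\,f_m]_{k_n}=[F\,z]_{k_n}.$$
Take the union over $n$.
The left side becomes $\gr(z)$ by \eqref{eq:union}, and the right side becomes $\gr(F\,z)$ by Lemma \ref{lem:progress}.
\end{proof}

We cannot ask for a least fixed point in general: the operator \eqref{eq:timeout} has the fixed points $\ret1$ and $\step^{10}\ret0$, and none below both.
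What survives is the induction principle for partial correctness.
For extensional operators it gives back minimality.

\begin{thm}\label{thm:least}
\begin{enumerate}
\item Let $R$ be a relation between $A$ and $B$ such that, for all $f$, $\gr(f)\subseteq R$ implies $\gr(F\,f)\subseteq R$.
Then $\gr(\Z_T(F))\subseteq R$, whether or not $T$ is a test.
\item If $F$ is extensional and $T$ is a test for $F$, then $\Z_T(F)$ is the least prefixed point of $F$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The graph of $f_0$ is empty and $\gr(f_{n+1})\subseteq\gr(f_n)\cup\gr(F\,f_n)$.
So $\gr(f_n)\subseteq R$ by induction, and we conclude by \eqref{eq:union}.

(2) By Theorem \ref{thm:fix}, $\Z_T(F)$ is a prefixed point.
By Lemma \ref{lem:test}, $F$ is monotone.
If $F\,g\sqsubseteq g$, then $f\sqsubseteq g$ implies $F\,f\sqsubseteq F\,g\sqsubseteq g$.
Apply (1) with $R=\gr(g)$.
\end{proof}

Together with Lemma \ref{lem:finitary}, these two theorems give the least fixed points of finitary and $\omega$-continuous operators, for all $A$ and $B$.
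In that case every stage succeeds.
The stages that fail are what allow us to go further.

\section{A combinator for all operators}\label{sec:all}

The obvious candidate for a test is the relation $F\,f\equiv_k F\,g$ itself.
It is decidable under conditions that concern only the types.
We borrow the term \emph{exhaustible} from Escard\'o \cite{escardo08}.

\begin{defi}
A type $X$ is \emph{exhaustible} if $\forall x.\,P\,x$ is decidable for every decidable predicate $P$ on $X$.
A type $A$ with a rank $r$ is \emph{graded} if $\forall a.\,(r\,a<k\to P\,a)$ is decidable for every $k$ and every decidable predicate $P$ on $A$.

If $A$ is graded and $B$ has decidable equality, we put $\Z(F)=\Z_T(F)$, where
$$T_k(f,g)\Longleftrightarrow F\,f\equiv_k F\,g.$$
\end{defi}

The type $\nat$ is graded by the identity, and so the usual countable data types, such as lists and finite trees of numbers, are graded too.
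If $X$ is exhaustible, then $\nat\times X$ is graded by the first projection.
Once the types are fixed, $\Z$ takes the operator as its only argument.
For $A=B=\nat$ it is a closed term, written with structural recursion and guarded corecursion alone.
On the example \eqref{eq:timeout}, with rank $0$, it produces $\step^{10}\ret0$.

\begin{thm}\label{thm:Z}
Let $A$ be graded and let $B$ have decidable equality.
Then $\Z(F)$ is a fixed point of every sequentially continuous operator $F$ on $A\to B^\nu$.
If $F$ is also extensional, $\Z(F)$ is its least prefixed point.
\end{thm}
\begin{proof}
Condition (T1) is trivial and (T2) is sequential continuity.
Apply Theorems \ref{thm:fix} and \ref{thm:least}.
\end{proof}

The remaining hypothesis can be removed for all operators at once by the following principle.

\begin{defi}
$\SC$ is the statement that every decidable predicate on $\conat$ that holds at $\infty$ holds at some $\underline n$.
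\end{defi}

This is the form for decidable predicates of the principle WSO of Bauer and Le\v{s}nik \cite{bl}.
It implies that $\nat$ is not exhaustible, for otherwise the predicate $u=\infty$ would be decidable.
Under Markov's principle the converse holds, because a decidable predicate that holds at $\infty$ and at no $\underline n$ decides $u=\infty$.
(See \cite{ishihara,escardo15}; exhaustibility of $\nat$ is usually called WLPO.)
In particular, $\SC$ is valid in Kleene realizability.
Lemma \ref{lem:limit}(2) immediately gives the form in which we will use it.

\begin{lem}\label{lem:sc}
Assume $\SC$.
If $(g_n)$ tends to $f$, then every decidable predicate that holds of $f$ holds of some $g_n$.
\end{lem}

\begin{thm}\label{thm:sc}
Let $A$ be graded, let $B$ have decidable equality, and let both be inhabited.
The following are equivalent:
\begin{enumerate}
\item $\SC$;
\item $F\,\Z(F)\approx\Z(F)$ for every operator $F$ on $A\to B^\nu$;
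\item $\FP(A,B)$.
\end{enumerate}
The implication from \textup{(3)} to \textup{(1)} holds for all inhabited $A$ and $B$.
\end{thm}
\begin{proof}
Assume (1).
Lemma \ref{lem:sc}, applied to the decidable predicate $\lambda g.\,F\,g\equiv_k F\,f$, shows that every $F$ is sequentially continuous.
So (2) follows from Theorem \ref{thm:Z}.
Clearly (2) implies (3).

Assume (3), choose $a_0\colon A$ and $b_0\colon B$, and let $P$ be a decidable predicate that holds at $\infty$.
For $x\colon B^\nu$, let $|x|\colon\conat$ be obtained by forgetting the value of $x$.
Put $F\,f\,a=\ret{b_0}$ if $P\,|f\,a_0|$ holds, and $F\,f\,a=\bot$ otherwise.
Let $f$ be a fixed point and $u=|f\,a_0|$.
If $P\,u$ failed, then $f\,a_0$ would not converge and $u$ would be $\infty$, a contradiction.
So $P\,u$ holds.
Therefore $f\,a_0$ converges, and $u$ is some $\underline n$.
\end{proof}

Thus, if any method finds fixed points for all operators at these types, then $\Z$ does.
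The step from (3) to (1) is a standard waiting argument, which Bauer \cite{bauer23} uses to derive a sequential continuity principle from his recursion theorem.
The new direction is the converse: this weak form of continuity already implies the recursion theorem, without any enumeration of programs.

For closed programs we need no continuity axiom.
The next result is a metatheorem, and its proof is classical.
It uses Grilliot's observation \cite{grilliot} that an effective discontinuity computes the halting problem.

\begin{thm}\label{thm:closed}
Consider a type theory in which the programs above can be written, which is sound for its classical set-theoretic interpretation, and in which an algorithm evaluates every closed term of type $\two$ to $0$ or $1$.
Let $F$ be any closed operator on $\nat\to\nat^\nu$.
For all numerals $a$ and $b$, the program $\Z(F)\,a$ converges to $b$ if and only if $F\,\Z(F)\,a$ does.
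\end{thm}
\begin{proof}
For a closed term $x$ and numerals $t$ and $b$, the statement $x\cv_t b$ is decided by a closed Boolean term.
Evaluation and denotation therefore agree on convergence, and we may run the proof of Theorem \ref{thm:fix} in the set-theoretic interpretation.
That proof uses (T2) only for the sequences $(h_j)$ of Lemma \ref{lem:progress} and for tails of $(f_n)$.
Each of these sequences, and its limit, is denoted by a closed term.

Suppose that (T2) fails for one such sequence $(h_j)$, with limit $f$, at a number $k$.
Using Lemma \ref{lem:limit}(2), write a closed term $p\colon\conat\to\two$ that decides $F\,f\equiv_k F\,(\hat h\,u)$.
It is true at $\infty$ and false at every $\underline n$.
From a Turing machine $e$ we can effectively write a closed term $\tau_e\colon\conat$ that returns when $e$ halts.
Evaluating $p\,\tau_e$ then decides the halting problem, which is impossible.
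\end{proof}

\section{Higher types}\label{sec:higher}

We now ask how far the restrictions on $A$ and $B$ can be lifted.
We write $Y^X$ for $X\to Y$, $\can$ for the Cantor space $\two^\nat$, and $\zero$ for a constantly zero function.
Recall that $X'$ is a \emph{retract} of $X$ if there are $i\colon X'\to X$ and $p\colon X\to X'$ with $p\circ i=\mathrm{id}$.
Products and function types preserve retracts in both arguments.

\begin{lem}\label{lem:retract}
If $A'$ is a retract of $A$ and $B'$ is a retract of $B$, then $\FP(A,B)$ implies $\FP(A',B')$.
\end{lem}
\begin{proof}
Put $I\,f=i_B^\nu\circ f\circ p_A$ and $P\,g=p_B^\nu\circ g\circ i_A$, where $h^\nu$ applies $h$ to the returned value.
Then $P\circ I=\mathrm{id}$ and $P$ preserves $\approx$.
If $g$ is a fixed point of $I\circ F\circ P$, then $P\,g$ is a fixed point of $F$.
\end{proof}

\begin{defi}
$\UC$ is the statement that for every $\phi\colon\can\to\nat$ there is an $n$ such that $\phi\,\alpha$ depends only on the first $n$ digits of $\alpha$.
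\end{defi}

This principle is valid in Johnstone's topological topos, hence consistent \cite{ex}.
It fails in Kleene realizability, so it does not follow from $\SC$.
For $\alpha\colon\can$ and $u\colon\conat$, let $\alpha|_u$ have $i$th digit $0$ if $u$ converges in at most $i$ steps, and $\alpha\,i$ otherwise.
Thus $\alpha|_\infty=\alpha$, while $\alpha|_{\underline n}$ keeps the first $n$ digits of $\alpha$ and continues with zeros.
The next lemma is a variant of known results \cite{berger,escardo15}.

\begin{lem}\label{lem:uc}
$\UC$ holds if and only if $\SC$ holds and $\can$ is exhaustible.
\end{lem}
\begin{proof}
Under $\UC$, quantification over $\can$ reduces to a finite check.
To obtain $\SC$, compose the given predicate with the map $\can\to\conat$ that counts leading zeros, and compare $0^\omega$ with $0^n10^\omega$ for a modulus $n$.
Conversely, apply $\SC$ to the decidable predicate $\lambda u.\,\forall\alpha.\,\phi(\alpha|_u)=\phi\,\alpha$.
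\end{proof}

We prove three lemmas that extract exhaustibility from the existence of fixed points.
The first two use the fact that a proof of $\FP(A,B)$ gives a function $W$ that chooses a fixed point for every operator.
We record how long $W$ takes on a constant operator, and then perturb the operator so as to forbid exactly that running time.
This is in the spirit of the argument against moduli of continuity in \cite{ex}.

\begin{lem}\label{lem:codomain}
$\FP(\one,\two^X)$ implies that $X$ is exhaustible.
\end{lem}
\begin{proof}
The fixed point $W(\lambda y.\ret\zero)$ converges, say in exactly $t$ steps.
For $\phi\colon X\to\two$ define
$$
F_\phi\,y=\begin{cases}\ret{\lambda x.\,\phi\,x\land\neg\,\psi\,x}&\text{if }y\cv_t\psi,\\ \ret\zero&\text{if $y$ does not converge in exactly $t$ steps.}\end{cases}
$$
If $\phi=\zero$, then $F_\phi=\lambda y.\ret\zero$, so $W(F_\phi)$ converges in exactly $t$ steps.
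Conversely, if $W(F_\phi)\cv_t\psi$, the fixed point equation gives $\psi\,x=\phi\,x\land\neg\,\psi\,x$ for all $x$, which forces $\phi=\zero$.
Hence $\phi=\zero$ is decidable.
\end{proof}

\begin{lem}\label{lem:domain}
$\FP(X^\nu,\one)$ implies that $X$ is exhaustible.
\end{lem}
\begin{proof}
By Theorem \ref{thm:sc} we have $\SC$.
Let $K$ be the constant operator $K\,f\,a=\ret\ast$.
Then $W(K)\,\bot$ converges, say in exactly $t$ steps.
Say that $f$ \emph{accepts} $a$ if $f\,a$ converges in exactly $t$ steps.
Fix $\phi\colon X\to\two$.
Call $a\colon X^\nu$ \emph{critical} for $f$ if $f$ accepts $\bot$ and $a=\step^n\ret x$, where $\phi\,x=1$ and $n$ is the least number such that $f$ accepts $\step^n\ret x$.

We claim that being critical is decidable.
We may assume that $f$ accepts $\bot$.
Whenever $a$ is known to converge, the question is a finite check; this covers the case $a=\ret x$.
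So let $a=\step a'$.
Put $c_m=\bot$ if $a'$ converges in fewer than $m$ steps, and $c_m=a'$ otherwise.
The sequence $(c_m)$ tends to $\bot$, so by Lemma \ref{lem:sc} the function $f$ accepts some $c_m$.
If $a'$ converges in fewer than $m$ steps, we are back to a finite check.
Otherwise $f$ accepts $a'$, and then $a$ cannot be critical, by the minimality condition.
This proves the claim.

Define $F_\phi\,f\,a=\bot$ if $a$ is critical for $f$, and $F_\phi\,f\,a=\ret\ast$ otherwise.
Let $f=W(F_\phi)$.
If $\phi=\zero$, then $F_\phi=K$, so $f$ accepts $\bot$.
Conversely, suppose that $f$ accepts $\bot$ and that $\phi\,x=1$.
The sequence $(\step^n\ret x)_n$ tends to $\bot$, so $f$ accepts one of its terms.
The first accepted term $a$ is critical.
Then $f\,a$ converges and $F_\phi\,f\,a$ does not, a contradiction.
Hence $\phi=\zero$ if and only if $f$ accepts $\bot$, which is decidable.
\end{proof}

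For the domain $\two^\can$ we use a single operator, whose fixed points are forced to isolate the zero function.

\begin{lem}\label{lem:clopen}
$\FP(\two^\can,\one)$ implies that $\can$ is exhaustible.
\end{lem}
\begin{proof}
Again we have $\SC$.
First, let $V$ be a decidable subset of $\two^\can$ containing $\zero$.
For every $\theta\colon\two^\can$ we can find $\sigma(V,\theta)\colon\can$ such that
\begin{equation}\label{eq:select}
\theta(\sigma(V,\theta))=0\quad\text{implies}\quad\theta\in V.
\end{equation}
If $\theta\in V$, any sequence will do.
Otherwise, apply $\SC$ to the predicate $(\lambda\alpha.\,\theta(\alpha|_u))\notin V$ of $u$.
We get an $n$ with $\lambda\alpha.\,\theta(\alpha|_{\underline n})\ne\zero$, and a finite search finds a point where $\theta$ is $1$.

For a finite binary word $s$, write $\phi_s$ for $\lambda\alpha.\,\phi(s\alpha)$.
Let $\iota_n\phi$ be the function that maps $0^n1\alpha$ to $\phi\,\alpha$ and is $0$ on the sequences that do not begin with $0^n1$.
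Given $f\colon\two^\can\to\conat$, put
$$
U_n=\{\phi\mid f(\iota_n\phi)=_{n+1}f\,\zero\},\qquad
V_n=\{\phi\mid \phi(0^\omega)=0\ \land\ \phi_0\in U_n\ \land\ \phi_1\in U_n\}.
$$
These sets are decidable and contain $\zero$.
For $\psi\colon\two^\can$, let $\gamma(f,\psi)\colon\can$ emit a zero for each step taken by $f\,\zero$ and, if $f\,\zero=\underline n$, continue with the digit $1$ followed by $\sigma(V_n,\psi_{0^n1})$.
Define $F\,f\,\psi=\ret\ast$ if $\psi(\gamma(f,\psi))=0$, and $F\,f\,\psi=\bot$ otherwise.

Let $f$ be a fixed point of $F$.
Since $F\,f\,\zero$ converges, $f\,\zero=\underline n$ for some $n$.
Let $\phi\in U_n$.
Then $f(\iota_n\phi)$ converges, hence so does $F\,f\,(\iota_n\phi)$.
This says that $\phi(\sigma(V_n,\phi))=0$, and \eqref{eq:select} gives $\phi\in V_n$.
So $U_n\subseteq V_n$.
By induction on the word $s$, every $\phi\in U_n$ vanishes at $s0^\omega$.
Applying $\SC$ to the predicate $\phi(\alpha|_u)=\phi\,\alpha$, we see that it vanishes at every $\alpha$.
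Therefore $\phi=\zero$ if and only if $\phi\in U_n$, which is decidable.
\end{proof}

These three lemmas account for all simple types.
To see this we sort the types into five classes, refining the distinction between discrete and compact types in \cite{escardo08}.

\begin{defi}
The \emph{simple types} are generated from $\two$ and $\nat$ by $\times$ and $\to$.
A simple type is \emph{first-order} if $\nat$ does not occur in the domain of any arrow in it.
There are five \emph{shapes}, ordered by
$$\two\ <\ \nat,\,\can\ <\ \nat\times\can\ <\ \nat^\nat,$$
with $\nat$ and $\can$ incomparable.
We put $\sh\,\two=\two$ and $\sh\,\nat=\nat$, we let $\sh(X\times Y)$ be the join of $\sh\,X$ and $\sh\,Y$, and we put
$$
\sh(X\to Y)=
\begin{cases}
\sh\,Y&\text{if }\sh\,X=\two,\\
\can&\text{if }\sh\,X=\nat\text{ and }\sh\,Y\le\can,\\
\nat&\text{if }\sh\,X=\can\text{ and }\sh\,Y\le\nat,\\
\nat^\nat&\text{otherwise.}
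\end{cases}
$$
\end{defi}

Each shape is a retract of every larger one.
The types of shape $\two$ are those in which $\nat$ does not occur; they are finite.
All simple types are inhabited.
A first-order type is isomorphic to a finite product of finite types and copies of $\nat$, so it is a retract of $\nat$.

\begin{lem}\label{lem:shape}
Let $X$ be a simple type.
\begin{enumerate}
\item Under $\SC$, $\sh\,X$ is a retract of $X$.
\item Under $\SC$, if $X$ is not first-order, then $\can$ or $\two^\can$ is a retract of $X$.
\item Under $\UC$, if $S$ is one of $\nat$, $\can$, $\nat\times\can$ and $\sh\,X\le S$, then $X$ is a retract of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We first show that $\nat$ is a retract of $\two^\can$.
Send $n$ to $\lambda\alpha.\,\alpha\,n$.
For every $\phi\colon\two^\can$, $\SC$ gives a least $m$ with $\phi(1^m0^\omega)=\phi(1^\omega)$; send $\phi$ to $\max(m-1,0)$.
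The composite is the identity.

Now use induction on $X$.
For products, the join of two shapes is a retract of their product.
If $X=X_1\to X_2$, then $\sh\,X_1\to\sh\,X_2$ is a retract of $X$.
In the first three cases of the definition, this type has the retracts $\sh\,X_2$, $\two^\nat$, and $\two^\can$, respectively, and we are done.
In the last case it has one of
$$\nat\to\nat,\qquad\can\to\can,\qquad(\nat\times\can)\to\two$$
as a retract.
The last two are isomorphic to $\nat\to\two^\can$, of which $\nat^\nat$ is a retract.

(2) By induction on $X$.
The factors of a product, and the codomain of a function type, are retracts of it.
This leaves the case $X=X_1\to X_2$ with $\sh\,X_1\ne\two$.
By (1), $\nat$ or $\can$ is a retract of $X_1$, and $\two$ is a retract of $X_2$.

(3) By induction on $X$, for all $S$ at once.
The base types are clear.
Products, and function types with finite domain, follow from $S\times S\cong S$.
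In the second case of the definition, $X$ is a retract of $\can^\nat\cong\can$.
In the third, it is a retract of $\nat^\can$.
Under $\UC$ this is a retract of $\nat$, since a function can be encoded by a modulus and a finite table of values.
\end{proof}

\begin{thm}\label{thm:tri}
Let $A$ and $B$ be simple types.
\begin{enumerate}
\item If $A$ and $B$ are both first-order, then $\FP(A,B)$ is equivalent to $\SC$.
\item If they are not both first-order, $\sh\,A\le\nat\times\can$, and $\sh\,B\le\nat$, then $\FP(A,B)$ is equivalent to $\UC$.
\item In all other cases $\FP(A,B)$ is false.
\end{enumerate}
\end{thm}
\begin{proof}
We use Lemma \ref{lem:retract} throughout.
In every case $\FP(A,B)$ implies $\SC$, by Theorem \ref{thm:sc}.

(1) Both types are retracts of $\nat$, and $\SC$ implies $\FP(\nat,\nat)$.

(3) Assume $\FP(A,B)$.
By Lemma \ref{lem:shape}(1), either $\nat^\nat$ is a retract of $A$ or $\two^\nat$ is a retract of $B$.
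The type $\nat^\nu$ is a retract of $\nat^\nat$: represent each step by $0$, and $\ret m$ by $m+1$ followed by zeros.
So we have $\FP(\nat^\nu,\one)$ or $\FP(\one,\two^\nat)$.
By Lemma \ref{lem:domain} or Lemma \ref{lem:codomain}, $\nat$ is exhaustible, which contradicts $\SC$.

(2) Assume $\UC$.
By Lemma \ref{lem:uc}, $\SC$ holds and $\nat\times\can$ is graded.
Theorem \ref{thm:sc} gives $\FP(\nat\times\can,\nat)$, and Lemma \ref{lem:shape}(3) gives $\FP(A,B)$.

Conversely, assume $\FP(A,B)$.
By Lemma \ref{lem:shape}(2) we have one of
$$\FP(\can,\one),\qquad\FP(\two^\can,\one),\qquad\FP(\one,\two^\can),\qquad\FP(\one,\can).$$
The last has just been refuted.
We have $\can^\nu\cong\can$, by representing each step by $0$ and $\ret\alpha$ by $1\alpha$.
So the first three make $\can$ exhaustible, by Lemmas \ref{lem:domain}, \ref{lem:clopen}, and \ref{lem:codomain}, respectively.
Lemma \ref{lem:uc} gives $\UC$.
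\end{proof}

So, at simple types, whenever it is consistent that all operators have fixed points, they are computed by $\Z$ transported along a retraction.
The classification is for explicit existence.
Lemmas \ref{lem:codomain} and \ref{lem:domain} use the function $W$, and we make no corresponding claim for a truncated existential quantifier.

\section{Monotone operators}\label{sec:mono}

We have kept a weak form of continuity and given up monotonicity.
One might instead keep monotonicity and give up continuity, hoping for a theorem in the style of Knaster and Tarski.
Such a theorem is true in the set-theoretic interpretation, by transfinite iteration.
It is also true under $\SC$, at all types.
The argument for this goes back to Myhill and Shepherdson \cite{ms} and is familiar in synthetic domain theory \cite{rosolini}; we include it for comparison.

\begin{lem}\label{lem:mono}
Under $\SC$, every monotone operator on $A\to B^\nu$ has a fixed point that is its least prefixed point.
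\end{lem}
\begin{proof}
The iterates $y_n=F^n\bot$ increase.
Let $y\,a$ return $b$ at step $n$ if $y_m\,a\cv_{<n}b$ for some $m\le n$.
Then $\gr(y)=\bigcup_n\gr(y_n)$ and $y|_n\sqsubseteq y_n$.
By monotonicity, $y\sqsubseteq F\,y$ and $y$ is below every prefixed point.
Suppose $F\,y\,a\cv_t b$.
The truncations of $y$ tend to $y$, so by Lemma \ref{lem:sc} some $F\,(y|_n)\,a$ converges in exactly $t$ steps.
Since $F\,(y|_n)\sqsubseteq y_{n+1}\sqsubseteq y\sqsubseteq F\,y$, it follows that $y\,a\cv b$.
\end{proof}

Although the statement holds both classically and under continuity, it is not a theorem of type theory.
Bauer \cite{bauer12} refuted Tarski's theorem for general chain-complete lattices in the effective topos.
That model satisfies $\SC$, so for the delay monad we need a different one.
Recall that the limited principle of omniscience, LPO, says that $\exists n.\,P\,n$ is decidable for every decidable predicate $P$ on $\nat$.

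\begin{thm}\label{thm:notarski}
The type theory of Section \ref{sec:tt}, even with \textup{LPO}, does not prove that every monotone operator on $\nat\to\two^\nu$ has a prefixed point.
\end{thm}
\begin{proof}
We argue classically about a model, using two standard facts.

First, the indices of the partial functions recursive in Kleene's number quantifier ${}^2E$ form a partial combinatory algebra, whose total functions on $\nat$ are exactly the hyperarithmetical ones \cite{kleene,fvo}.
The assemblies over this algebra (see \cite{vanoosten}) interpret our type theory.
In this model LPO is valid, and the morphisms $\nat\to\nat$ are the hyperarithmetical functions.

Second, let $D_e$ be the $e$th recursively enumerable set.
Call $e$ \emph{grounded} if there is no infinite sequence with $e_0=e$ and $e_{j+1}\in D_{e_j}$.
For grounded $e$, define $v(e)\in\two$ by wellfounded recursion: $v(e)=1$ if and only if $v(i)=0$ for some $i\in D_e$.
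Thus $e$ codes an infinitary Boolean formula whose only connective is negated conjunction.
This connective expresses the constants, negation, and recursively enumerable conjunctions and disjunctions.
Hence, for every hyperarithmetical set $X$, there is a recursive function $h$ such that every $h(n)$ is grounded and $v(h(n))=1$ exactly when $n\in X$ \cite[Chapter 7]{ak}.

Using LPO, define
$$
F\,f\,e=\begin{cases}
\ret1&\text{if $f\,i\cv0$ for some $i\in D_e$,}\\
\ret0&\text{if $f\,i\cv1$ for all $i\in D_e$,}\\
\bot&\text{otherwise.}
\end{cases}
$$
The two conditions are arithmetical in $f$, so LPO decides them.
They exclude each other, and each persists when the graph of $f$ grows.
So $F$ is provably monotone.

If the statement were provable, the model would contain a global element $f$ with $F\,f\sqsubseteq f$.
By wellfounded induction outside the model, $f\,e\cv v(e)$ for every grounded $e$.
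Every hyperarithmetical set is then many-one reducible to $S=\{e\mid f\,e\cv1\}$.
But $S$ is decidable in the model, so it is hyperarithmetical, and so is its Turing jump.
No set computes its own jump, and we have a contradiction.
\end{proof}

The two ingredients of finitarity therefore play different roles.
On first-order data, sequential continuity alone gives a fixed point (Theorem \ref{thm:Z}), and monotonicity serves to make it the least one.
Monotonicity alone does not provably give any fixed point (Theorem \ref{thm:notarski}).

\end{document}
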